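\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\binf}{\overline{\infty}}
\newcommand{\wt}{\operatorname{wt}}

\title[Grothendieck polynomials of classical type]{Chain formulas for
Grothendieck polynomials in all classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the marked chain formula of Lenart, Robinson, and Sottile from
Grothendieck polynomials of type A to double Grothendieck polynomials of every
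classical type. The formula is cancellation-free. In types A, B, and C it holds
for every ordering of the variables, and in type D for one ordering. The method
also gives a Pieri-type formula in the equivariant $K$-theory of the symplectic
and odd orthogonal flag manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

Bergeron and Sottile~\cite{BS02} expressed Schubert polynomials as sums over
chains in the Bruhat order. Lenart, Robinson, and Sottile~\cite[Theorem 5.6]{LRS}
did the same for Grothendieck polynomials, using marked chains that remove the
variables $x_1,x_2,\dotsc$ in turn. Yu~\cite{Yu} found that for Schubert
polynomials any order of the variables may be used, and that the reverse order
gives the bumpless pipe dreams of Lam, Lee, and Shimozono~\cite{LLS}.
Samuel~\cite{Sa1} removes an arbitrary variable from a double Schubert
polynomial. Such formulas rest on Pieri rules. The rule of Lenart and
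Sottile~\cite{LS} in $K$-theory was recently made equivariant (and quantum) by
Fan, Guo, Li, and Xiong~\cite{FGLX}, by Naito, Nguyen Duc, and
Sagaki~\cite{NNS}, and by Samuel~\cite{Sa2}. All of this work is in type A.

In types B, C, and D, the Schubert classes in equivariant $K$-theory are
represented by the double Grothendieck polynomials $\calG_w(x;y;z)$ of Kirillov
and Naruse~\cite{KN}, which extend the Schubert polynomials of~\cite{BH,IMN}.
They have pipe dream formulas (\cite{KN}; see also~\cite{ST}). Expanding them in
the $K$-theoretic Schur $P$- and $Q$-functions of Ikeda and Naruse~\cite{IN} is
harder. Marberg~\cite{Ma} obtained a transition recursion for them and deduced
that $\calG_w(0;0;z)$ has a finite positive expansion. In cohomology, related
expansions based on transition are due to Tamvakis~\cite{Ta}.

Our main result, Theorem~\ref{T:main}, is a marked chain formula for
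$\calG_w(x;y;z)$ in all four types. It writes $\calG_w$, without cancellation,
in terms of factorial $P$- or $Q$-functions, with coefficients that are sums of
explicit products. In type A its two extreme orderings give the formula
of~\cite{LRS} and Lascoux's formula in terms of alternating sign
matrices~\cite{La}; the relation between these was raised at the end
of~\cite[\S6]{LRS}. In types B, C, and D we know of no earlier chain formula,
even in cohomology. We do not reach the full statement one would like, with all
orderings in all types: in type D we treat only the decreasing ordering.

The same method yields Theorem~\ref{T:Pieri}, a rule for multiplying any
Schubert class by the exterior powers of any tautological isotropic bundle, in
the equivariant $K$-theory of the complete flag manifolds of types B and C.
Earlier Pieri rules in these types that we know of concern
Grassmannians~\cite{PR,BR}, or classes in cohomology pulled back from the
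maximal isotropic Grassmannian~\cite{BSiso}. Line bundles are treated
in~\cite{LP}.

A link of our chains is made by carrying a set of letters along a word. In the
language of lattice models this is a row of a colored vertex model, and the
proofs verify a Yang--Baxter relation and a reflection relation. This strategy
is standard. Colored models for Grothendieck polynomials of type A appear
in~\cite{BFHTW,BuSc}, the mixing of two kinds of rows in~\cite{KU}, and
reflecting double rows in~\cite{Sk}. The main new ingredients are the rules at
the reflecting end.

Sections~\ref{S:words} and~\ref{S:groth} fix notation and recall the
polynomials. Section~\ref{S:chains} derives the chain formula from a
substitution formula, and Section~\ref{S:compare} compares it with constructions
in type A. Section~\ref{S:local} proves the local relations. They are used in
Section~\ref{S:subst} for the substitution formula and in Section~\ref{S:Pieri}
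for the Pieri-type formula.

\section{Signed permutations and words}\label{S:words}

Write $\bar\jmath$ for $-j$ and $[n]$ for $\{1,\dotsc,n\}$. For a statement $E$,
let $[E]$ be $1$ if $E$ holds and $0$ otherwise. The Weyl group $W$ is
$\calS_\infty$ in type A, the group of finitely supported signed permutations in
types B and C, and its subgroup with an even number of sign changes in type D.
Its simple reflections are $s_1,s_2,\dotsc$, together with $s_0=(1,\bar1)$ in
types B and C, or $s_{\hat1}=s_0s_1s_0$ in type D.

Let $I=\{i_1<\dotsb<i_r\}$ be a set of positive integers. The {\bf letters} are
the elements of $I\cup\{\infty\}$ and, outside of type A, their negatives, in
the natural order. An {\bf $I$-word} is a sequence $\bc=(c_1,c_2,\dotsc)$ of
letters in which each $i\in I$ occurs exactly once up to sign and almost all
entries are $\infty$. In type D the number of negative entries must be even.
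Outside of type A we set $c_{\bar\jmath}=\overline{c_j}$. We say that $c_v$ lies
in {\bf column} $v$.

The word $\bc$ encodes the element $w\in W$ such that $w(t)$ is the column of
$i_t$ for $t\le r$, and $w(r{+}1)<w(r{+}2)<\dotsb$ are the columns of $\infty$.
This is a bijection onto the elements with no descent after position $r$. For
$I=[r]$, the word is $w^{-1}$ with its large entries replaced by $\pm\infty$.

Let $R$ be the ring of Laurent polynomials in $Z,Y_1,Y_2,\dotsc$. Put
$Y_{\bar\jmath}=Y_j^{-1}$, and let $W$ act by $wY_j=Y_{w(j)}$ and $wZ=Z$. It
acts on words by permuting columns. To each simple reflection $s$ we attach an
element $\rho\in R$ and a condition for $s$ to be a {\bf descent} of $\bc$:
\[
\begin{array}{c|c|c|c|c}
 s& s_i\ (i\ge1)& s_0\text{ (type B)}& s_0\text{ (type C)}& s_{\hat1}\\ \hline
 \rho& Y_{i+1}/Y_i& Y_1& Y_1^2& Y_1Y_2\\
 \text{descent}& c_i>c_{i+1}& c_1<0& c_1<0& \overline{c_1}>c_2
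\end{array}
\]
If $\bc$ encodes $w$, then $s$ is a descent exactly when $sw<w$, and then $s\bc$
encodes $sw$. On the free $R$-module with basis symbols $\langle\bc\rangle$,
define a semilinear operator $s$ by
\begin{equation}\label{E:action}
 s\langle\bc\rangle\ =\
 \begin{cases}\rho\langle\bc\rangle+(\rho-1)\langle s\bc\rangle
   &\text{if $s$ is a descent of $\bc$,}\\
 \langle\bc\rangle&\text{otherwise.}\end{cases}
\end{equation}
We use the same definition for arbitrary finite sequences of letters.

\section{Grothendieck polynomials of classical type}\label{S:groth}

Put $a\oplus b=a+b-ab$ and $Y_j=1-y_j$. Define $y_{\bar\jmath}$ by
$y_j\oplus y_{\bar\jmath}=0$, and set $y_0=0$. Let $\tau_i$ be the generators of
the $0$-Hecke algebra of the rank $n$ group, with $\tau_i^2=-\tau_i$ and basis
$\{\tau_w\}$. Set $h_i(t)=1+t\tau_i$, $A_i(t)=h_{n-1}(t)\dotsb h_i(t)$, and
$\tilde A_i(t)=h_i(t)\dotsb h_{n-1}(t)$. In types A, B, C, D, let $F(t)$ be,
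respectively,
\[
 1,\qquad A_1h_0\tilde A_1,\qquad A_1h_0^2\tilde A_1,\qquad
 A_2h_1h_{\hat1}\tilde A_2,
\]
with all factors evaluated at $t$. The {\bf double Grothendieck
polynomials}~\cite{FK,KN} are defined, independently of $n$, by
\begin{multline*}
 \tilde A_{n-1}(y_{n-1})\dotsb\tilde A_1(y_1)\cdot F(z_1)F(z_2)\dotsb\,\cdot
 A_1(x_1)\dotsb A_{n-1}(x_{n-1})\\ =\ \sum_w\calG_w(x;y;z)\,\tau_w\,.
\end{multline*}
Each is a symmetric power series in $z$ involving finitely many $x_i$ and $y_j$.
Let $W$ act on such series through the $y$-variables, where in addition $s_0$
replaces $z$ by $(y_1,z)$ and $s_{\hat1}$ replaces $z$ by $(y_1,y_2,z)$. We use
the following known facts; see~\cite{FK,KN}.

\begin{prop}\label{P:facts}
\begin{enumerate}
\item[(a)] If $sw<w$, then $s\calG_w=\rho\,\calG_w+(1-\rho)\calG_{sw}$.
 Otherwise $s\calG_w=\calG_w$.
\item[(b)] At $z=0$, $\calG_w$ is the polynomial of type A if
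 $w\in\calS_\infty$, and is zero otherwise.
\item[(c)] If $w$ has no descent after position $r$, then $\calG_w$ involves no
 $x_i$ with $i>r$. For $r=0$ it is $1$ in type A, and is a factorial function
 $GP_\lambda(z|0,y)$, $GQ_\lambda(z|y)$, or $GP_\lambda(z|y)$ of~\cite{IN} in
 types B, C, or D.
\item[(d)] In type A, if $w(1)>\dotsb>w(r)$ and $w$ has no descent after $r$,
 then $\calG_w=\prod_{t\le r}\prod_{j<w(t)}(x_t\oplus y_j)$.
\end{enumerate}
\end{prop}

If the $I$-word $\bc$ encodes $w$, put
\[
 \xi_\bc\ :=\ (-1)^{\ell(w)}\,\calG_w(x_{i_1},\dotsc,x_{i_r};y;z)\,.
\]
Part (a) says that $\langle\bc\rangle\mapsto\xi_\bc$ commutes with every $s$.

\section{A construction by marked chains}\label{S:chains}

A {\bf carrier} is a nonempty proper subset $S$ of the letters, with no more
elements than there are positive letters. The {\bf gap} $g(S)$ of a set of
letters is the largest letter not in it. A letter $c$ is {\bf held} by $S$ if
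$c>g(S)$. It is {\bf open} if $c=g(S)$ or $c<\min S$. Otherwise it is
{\bf blocked}.

\begin{dfn}
A {\bf step} with parameter $q$ takes a carrier $S$ and an input letter $c$, and
returns a carrier and an output letter $d$.
\begin{itemize}
\item If $c$ is held, then $d=c$, the carrier is unchanged, and the weight is
 $q-1$.
\item If $c$ is open, then $d$ is any element of $S\cup\{c\}$, and the new
 carrier is $(S\cup\{c\})\setminus\{d\}$. The weight is $q$ if $d<c$, and $1$
 otherwise.
\item If $c$ is blocked, no step is possible.
\end{itemize}
\end{dfn}

In types B and C there is a second move. Put $\kappa=Z$ in type B and $\kappa=0$
in type C. Suppose that the letters of $S$ have distinct absolute values,
forming a set $A$. Let $H=\{h>0\mid\bar h\in S\}$, and suppose that every
$h\in H$ exceeds $g(A)$. A {\bf turn} replaces $S$ by any {\bf signing} of $A$,
that is, by $A$ with an arbitrary sign on each element. Its weight is
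$\omega(S)=\kappa^{\#H}$. For all other $S$ put $\omega(S)=0$. Turns of weight
zero are not allowed, so in type C only a carrier of positive letters may turn.

\begin{dfn}
A {\bf passage} through $(c_1,\dotsc,c_N)$ moves a carrier through the columns
by successive steps. The step in column $v$ has parameter $q_v=ZY_v$, and its
input is the letter currently in that column. Its output $d$ is written in
column $v$ and, outside of type A, $\bar d$ is written in column $\bar v$. The
route depends on the type.
\begin{itemize}
\item Type A: visit $1,\dotsc,N$.
\item Types B and C: visit $\bar N,\dotsc,\bar1$, make a turn, and visit
 $1,\dotsc,N$.
\item Type D: the carrier is a single letter. Visit $\bar N,\dotsc,\bar2$, then
 the two columns $\pm1$, beginning with the one that contains a positive letter,
 and then $2,\dotsc,N$. There is no turn.
\end{itemize}
The weight $\wt$ of a passage is the product of the weights of its moves.
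\end{dfn}

Let $\bc$ be an $I$-word and $k\in I$, with $k=\max I$ in type D. A
{\bf $k$-passage} $\bc\to\bc'$ is a passage, with $N$ large and $Z=1-x_k$, whose
carrier begins as $\{i\in I\mid i>k\}\cup\{\infty\}$ and ends as
$\{i\in I\mid i\ge k\}$.

The choice of $N$ does not matter once $N\ge2$ and $c_j=\infty$ for $j\ge N$.
Indeed, consider one more pair of columns. If the step in column
$\overline{N{+}1}$ picked up its input $\binf$, the next input would be blocked.
The step in column $N{+}1$ must output its input $\infty$, as the final carrier
lacks that letter. So both steps change nothing and have weight $1$. In
particular there are finitely many $k$-passages.

Every move preserves the multiset of absolute values in the word and the carrier
together. Signs are controlled as follows. Let $S^-$ and $S^+$ be the carriers
just before and just after the turn, and let $\operatorname{neg}$ count negative
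entries. Counting letters in each half of the route gives
\begin{equation}\label{E:neg}
 \operatorname{neg}(\bc')\ =\ \operatorname{neg}(\bc)
 +\operatorname{neg}(S^-)+\operatorname{neg}(S^+)\,.
\end{equation}
In type D this holds with $S^-=S^+$ the carrier between the two middle steps,
provided that when $c_1>0$ we first change the signs of $c_1$ and $c'_1$. Hence
in all types $\bc'$ is an $(I\setminus\{k\})$-word. The following is proved in
Section~\ref{S:subst}.

\begin{thm}\label{T:subst}
Let $\bc$ be an $I$-word and $k\in I$, with $k=\max I$ in type D. Then
\[
 \xi_\bc\ =\ \sum_{p\colon\bc\to\bc'}\wt(p)\,\xi_{\bc'}\,,
\]
the sum over all $k$-passages that begin at $\bc$.
\end{thm}

Suppose that $w$ has no descent after position $m$, and let $(k_1,\dotsc,k_m)$
be an ordering of $[m]$. A {\bf chain} from $w$ is a sequence
$\bc^0\to\bc^1\to\dotsb\to\bc^m$, where $\bc^0$ is the $[m]$-word of $w$ and the
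$i$th link is a $k_i$-passage. The last word has only the letters $\pm\infty$.
It encodes an element $u(\gamma)$ with $u(1)<u(2)<\dotsb$.

The weight of a $k$-passage is a product of factors of two forms,
\[
 q_v-1\ =\ -(x_k\oplus y_v)\qquad\text{and}\qquad q_v\ =\ 1-(x_k\oplus y_v)\,,
\]
where each $\kappa$ in type B counts as a factor $q_0$. A {\bf marked chain} is
a chain in which all factors of the first form, and any subset of the factors of
the second form, are marked. Label such a mark by $(k,v)$, and let $|\gamma|$ be
the number of marks. Iterating Theorem~\ref{T:subst} and expanding gives our
main result.

\begin{thm}\label{T:main}
Let $w\in W$ have no descent after position $m$. Fix any ordering of $[m]$ in
types A, B, and C, or the ordering $(m,\dotsc,2,1)$ in type D. Then
\[
 \calG_w(x;y;z)\ =\ \sum_\gamma(-1)^{|\gamma|+\ell(u(\gamma))-\ell(w)}
 \prod_{\text{\rm marks }(k,v)}(x_k\oplus y_v)\ \cdot\ \calG_{u(\gamma)}(y;z)\,,
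\]
the finite sum over all marked chains $\gamma$ from $w$.
\end{thm}

The sign of a term depends only on $u(\gamma)$ and on its degree in the symbols
$x_k\oplus y_v$, so no terms cancel. At $y=0$ we obtain an enumerative
statement.

\begin{cor}
Write $\calG_w(x;0;z)=\sum a_{\alpha,u}\,x^\alpha\,\calG_u(0;z)$, over $u$ with
$u(1)<u(2)<\dotsb$. Then $(-1)^{|\alpha|+\ell(u)-\ell(w)}a_{\alpha,u}$ is the
number of marked chains from $w$ to $u$ whose $k$-passage has $\alpha_k$ marks
for each $k$. In particular, up to sign, the coefficients of $\calG_w(0;0;z)$ in
the functions $GP_\lambda$ or $GQ_\lambda$ count chains in which no input is
held.
\end{cor}

\begin{ex}
Let $w=s_1$ and $m=1$, so that $\bc=(\infty,1,\infty,\dotsc)$ and the carrier
goes from $\{\infty\}$ to $\{1\}$. In type C nothing is picked up before the
turn. If the turn keeps $\infty$, the letter in column $1$ is held, with weight
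$q_1-1$. If the turn gives $\binf$, this letter must be output in column $1$,
with weight $q_1$. In both cases $1$ is picked up in column $2$. Thus
\[
 \calG_{s_1}\ =\ (x_1\oplus y_1)+(1-x_1\oplus y_1)\,\calG_{s_0}\,.
\]
In type B there are two more passages, each of weight $\kappa$. They end at
$(\binf,\infty,\dotsc)$ and $(\infty,\binf,\infty,\dotsc)$, and they add
$(1-x_1)(\calG_{s_0}-\calG_{s_1s_0})$ to the right side.
\end{ex}

\begin{rem}
In types A, B, and C our chains are chains in the Bruhat order, once the removed
letters are recorded. Take $N$ large and write $k_i$ in column $N+m+1-i$ of
$\bc^i,\dotsc,\bc^m$. This amounts to prolonging the $i$th passage until its
carrier returns to its initial value, which consists of the largest letters in
use. So the passage can only raise the sorted multiset of letters in an initial
segment of columns. The tableau criterion now shows that the elements encoded by
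these $[m]$-words weakly increase.
\end{rem}

\section{Comparison with constructions in type A}\label{S:compare}

Let $w\in\calS_n$ and $m=n$. For the ordering $(1,2,\dotsc,n)$, the carrier
lacks exactly one letter. In the first passage this letter takes successive
values $1=h_0,h_1,\dotsc,h_r,\infty$, and it changes in the columns
$w(h_0)<\dotsb<w(h_r)=n$. The inputs strictly between columns $w(h_{i-1})$ and
$w(h_i)$ must be held, so they must exceed $h_i$. This says precisely that
multiplying $w$ on the right by the transpositions $(1,h_1),\dotsc,(1,h_r)$ in
turn gives a saturated chain in the $1$-Bruhat order.

There are $n-1-r$ held inputs. A factor $q$ occurs when $h_{i+1}<h_i$, which is
when the cover $(1,h_{i+1})$ may be left unmarked in~\cite{LRS}. So our optional
marks are their unmarked covers, and at $y=0$ Theorem~\ref{T:main}
becomes~\cite[Theorem 5.6]{LRS}.

For the ordering $(n,\dotsc,2,1)$, the carrier is a single letter. Draw the
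$k$-passage as row $k$ of a grid, with inputs below, outputs above, and the
carrier moving to the right. Draw finite letters as pipes and omit $\infty$. A
held input is an empty tile, of weight $q-1$. A pipe that enters from the left
and leaves at the top of an otherwise empty tile has weight $q$. All other tiles
have weight $1$.

When two pipes meet, the smaller label enters from below, so all labels can be
recovered from the right boundary. Chains are therefore the bumpless pipe
dreams, reduced or not, with Demazure product $w$. Theorem~\ref{T:main} becomes
Lascoux's formula~\cite{La} in the form given by Weigandt~\cite{We}. For this
ordering, the chains of types B, C, and D are analogs of bumpless pipe dreams in
which each row is traversed twice.

\section{Local relations}\label{S:local}

Fix $N$ and the initial and final carriers. Define an $R$-linear operator on
sequences of $N$ letters by $M\langle\bc\rangle=\sum\wt(p)\langle\bc'\rangle$,
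the sum over passages $p\colon\bc\to\bc'$. This section proves the following.

\begin{thm}\label{T:commute}
The operator $M$ commutes with $s_1,\dotsc,s_{N-1}$, with $s_0$ in types B and
C, and with $s_{\hat1}$ in type D (where $N\ge2$).
\end{thm}

We use one criterion throughout. Suppose that $s$ exchanges two parameters $a$
and $b$, and that $\rho=(b+\kappa)/(a+\kappa)$. For $s_0$ this holds with
$a=q_{\bar1}$ and $b=q_1$. For $s_i$ we replace $\kappa$ by $0$ and take
$(a,b)=(q_i,q_{i+1})$ or $(q_{\overline{i+1}},q_{\bar\imath})$.

If $s$ is not a descent of $\bc$, write the vector
$\alpha\langle\bc\rangle+\delta\langle s\bc\rangle$ as a pair $(\alpha,\delta)$,
with $\delta=0$ when $s\bc=\bc$. By~\eqref{E:action}, the vectors
$\langle\bc\rangle$ and, for $s\bc\ne\bc$,
$(b+\kappa)(\langle\bc\rangle+\langle s\bc\rangle)$ are invariant. They form a
basis over the fraction field. Say that $(\alpha,\delta)$ is of the
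\begin{itemize}
\item {\bf first kind} if $\delta/(b+\kappa)$ and $\alpha-\delta$ are invariant;
\item {\bf second kind} if $\delta$ and $(\alpha-\delta)/(a+\kappa)$ are
 invariant.
\end{itemize}
These conditions say, respectively, that the vector is invariant, and that its
multiple by $b+\kappa$ is invariant.

Now fix an operator, an input $\bc$ without the descent $s$, and an orbit of
outputs. Let $P$ and $Q$ be the components in that orbit of the images of
$\langle\bc\rangle$ and $\langle s\bc\rangle$. The operator commutes with $s$ if
\begin{equation}\label{E:crit}
 \text{$P$ is of the first kind and, when $s\bc\neq\bc$, $P+Q$ is of the
 second kind.}
\end{equation}

\begin{lemma}\label{L:bulk}
Two consecutive steps with parameters $a,b$, and with fixed incoming and
outgoing carriers, satisfy~\eqref{E:crit} with $\kappa=0$.
\end{lemma}

\begin{proof}
Let $S$ be the incoming carrier, $g$ its gap, and $c\le c'$ the inputs. Thus $P$
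comes from the input order $(c,c')$ and $Q$ from $(c',c)$. In a pair
$(\alpha,\delta)$, the entry $\alpha$ is the weight of the outputs in weakly
increasing order. The multiset of outputs determines the outgoing carrier.

\emph{Case 1: $c>g$.} Both inputs are held, and the operator is the invariant
scalar $(a-1)(b-1)$.

\emph{Case 2: $c=c'\le g$.} We may assume that $c$ is open. The outputs are
$(c,e)$ for $e\in S\cup\{c\}$, with weight $b^{[e<c]}$, and $(e,c)$ for $e\in S$
with $e<c$, with weight $a(b-1)$. So $P$ is $(1,0)$ if $e\ge c$ and $(ab-a,b)$
if $e<c$.

\emph{Case 3: $c\le g<c'$.} We may assume that $c$ is open, as otherwise
$P=Q=0$. Let $e$ range over $S\cup\{c\}$. The input $(c',c)$ gives $(c',e)$ with
weight $(a-1)b^{[e<c]}$. The input $(c,c')$ gives $(e,c')$ for $e<c'$, with
weight $a^{[e<c]}(b-1)$, and $(c',e)$ with weight $b^{[e<c']}$. Hence
\[
\begin{array}{c|c|c|c}
 & e\ge c'& c\le e<c'& e<c\\ \hline
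 P&(1,0)&(b-1,\,b)&(ab-a,\,b)\\
 Q&(a-1,\,0)&(0,\,a-1)&(0,\,ab-b)
\end{array}
\]

In the remaining cases $c<c'\le g$. We may assume that $c'$ is open for $S$.
For otherwise $c'$ is blocked, and it remains so after any step with input $c$.

\emph{Case 4: $c<\min S$.} Let $U=S\cup\{c,c'\}$. The outputs are distinct
elements $(e,f)$ of $U$. The input $(c,c')$ gives those with $e<c'$, with weight
$b^{[f<c']}$. The input $(c',c)$ gives those with $e\ne c$, with weight
$a^{[e<c']}$. For the set of outputs $\{d<d'\}$, put $\epsilon=[d\ne c]$. Then
\[
\begin{array}{c|c|c|c}
 & d'<c'& d<c'\le d'& c'\le d\\ \hline
 P&(b,b)&(1,0)&(0,0)\\
 Q&(\epsilon a,\,a)&(\epsilon a,\,1)&(1,1)
\end{array}
\]

\emph{Case 5: $c\ge\min S$.} Now $c'=g$ and $P=0$. Let $T=S\cup\{c'\}$. On input
$(c',c)$, a first output $e>c$ leaves $c$ blocked. So $e\le c$, and the first
step has weight $a$. There are three possibilities.
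\begin{itemize}
\item $T$ contains all letters $\ge c$. The outputs are $(e,c)$ for $e<c$, with
 weight $a(b-1)$, and $(c,f)$ for $f\in T$, with weight $ab^{[f<c]}$. So $Q$ is
 $(ab-a,ab)$ or $(a,0)$.
\item $c=g(T)$. The outputs are distinct elements $(e,f)$ of $T\cup\{c\}$ with
 $e<c$, with weight $ab^{[f<c]}$. So $Q$ is $(ab,ab)$ or $(a,0)$.
\item $c<g(T)$. Then $c$ must be less than every remaining letter. So $e=\min S$,
 the second output is at least $c$, and $Q$ is $(a,0)$ or zero.
\end{itemize}
All of the listed pairs satisfy~\eqref{E:crit}.
\end{proof}

In the first half of a route, the letters $\overline{c_{i+1}},\overline{c_i}$
are read in increasing order exactly when $c_i<c_{i+1}$. So Lemma~\ref{L:bulk}
shows that each half, with its end carriers fixed, commutes with
$s_1,\dotsc,s_{N-1}$. Weights of turns do not involve the $Y_j$. This proves
Theorem~\ref{T:commute} for these reflections in types A, B, and C. Since the
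steps in other columns involve neither $c_1$ nor $Y_1$, the next lemma proves it
for $s_0$.

\begin{lemma}\label{L:turn}
In types B and C, the step in column $\bar1$, the turn, and the step in column
$1$, with fixed incoming and outgoing carriers, together
satisfy~\eqref{E:crit}.
\end{lemma}

\begin{proof}
Treat $\kappa$ as an invariant indeterminate. Let $S$ and $S''$ be the incoming
and outgoing carriers, and let $H=\{h>0\mid\bar h\in S\}$. Fix positive letters
$c$ and $e$. Then $P$ comes from the first input $\bar c$, and $Q$ from the
first input $c$. The entries $\alpha$ and $\delta$ are the weights of the final
outputs $e$ and $\bar e$.

Let $\calA$ be the multiset consisting of $c$ and the absolute values in $S$. We
may assume that it also consists of $e$ and the absolute values in $S''$. A turn
is possible only if $\calA$ is a set, or becomes one after removing a single
letter. Let $g$ be the gap of its underlying set. By the bound on the size of
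carriers, a negative input is never held, and it is open exactly when it is less
than every letter of the carrier.

For a letter $l$, let $\Phi(l)$ be the pair of total weights of the second step
with input $l$, summed over all signings of $\calA$ with one copy of $|l|$
removed. A first step with output $d$ and new carrier $S_1$ contributes its
weight times $\omega(S_1)\Phi(\bar d)$.

\emph{Case 1: $\calA$ is a set.} Let $\mu$ be the largest $h>0$ with
$\bar h\in S''$, or $0$ if there is none. Put $\nu=\max(\mu,e)$ and
$\epsilon=[\mu>0]$. Call $h\in\calA$ \emph{good} if $h>g$ or $h=\min\calA$. The
carrier and the input of the second step together form $S''\cup\{e\}$ or
$S''\cup\{\bar e\}$. Therefore, for $h\in\calA$,
\begin{align*}
 \Phi(\bar h)\ &=\ \bigl([h=\mu],\ [h=\nu]\bigr),\\
 \Phi(h)\ &=\ \bigl([h\text{ good}]\,[h>\mu]\,b^{[e<h]},\ \ [h>g]\,[h>\nu]\,b\bigr).
\end{align*}
Define
\[
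 \Theta_h\ :=\ \Phi(h)+\kappa\,[h>g]\sum_{d\in\calA,\ d<h}\Phi(\bar d)\,.
\]
This is zero unless $h$ is good. For good $h$ it equals
\[
 (b+\kappa\epsilon,\ b+\kappa),\qquad(1+\kappa\epsilon,\ 0),\qquad(0,0)
\]
according as $\nu<h$, $\mu<h\le e$, or $h\le\mu$. So $\Theta_h$ is always of the
first kind.

Suppose that $H=\emptyset$. Then $P=\Theta_c$. The letter $c$ is open exactly
when it is good, and otherwise $P=Q=0$. For good $c$ we have
$Q=\sum_{d\in\calA}a^{[d<c]}\Phi(\bar d)$. In the three ranges above, with
$h=c$, this is $(a\epsilon,a)$, $(a\epsilon,1)$, and $(1,1)$. In each range
$P+Q$ is of the second kind.

Suppose that $H\ne\emptyset$, and let $h=\min H$. Both $P$ and $Q$ vanish unless
$c>\max H$ and $c>g$. For $Q$ this is the condition that $c$ be open. For $P$ it
is needed for $\bar c$ to be open and the turn to be possible. Assume that it
holds. For either input, a turn requires the first output to be $\bar h$ or a
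positive letter $d<h$. These outputs are less than $c$, and carrying $\bar c$ in
place of $c$ multiplies the weight of the turn by $\kappa$. Hence $P=\kappa\Xi$
and $Q=a\,\Xi$, where
\[
 \Xi\ =\ \kappa^{\#H-1}\,[\,h'>g\text{ for all }h'\in H\setminus\{h\}\,]\;\Theta_h\,.
\]
As $\Xi$ is of the first kind, $(a+\kappa)\Xi$ is of the second kind.

\emph{Case 2: $\calA$ has one repeated letter $r$.} The first output must be
$\pm r$. If $r<g$, then $P=Q=0$. Indeed, the second input $r$ is blocked, while
the first output $r$ leaves $\bar r$ in the carrier and so forbids the turn.

Let $r>g$. Let $V$ range over the sets with absolute values $\calA$ that contain
$\bar r$ and all letters $\ge r$. A second step with input $\bar r$ has an
output $d\in V$, leaves the carrier $V\setminus\{d\}$, and has weight $1$. With
input $r$ there are the same results, now with weight $b^{[d<r]}$. There is also
the held step, which has output $r$, leaves $V\setminus\{\bar r\}$, and has
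weight $b-1$. It follows that for some integers $\alpha_0,\delta_0$,
\[
 \Phi(\bar r)=(\alpha_0,\delta_0),\qquad
 \Phi(r)=\Phi(\bar r)+(b-1)(\delta_0,\delta_0)\,.
\]
Put $\Psi=\Phi(r)+\kappa\Phi(\bar r)$. Consider the two first outputs $\pm r$.
Up to a common factor, which is $0$ or a power of $\kappa$, we find
\[
\begin{array}{c|c|c|c}
 & r,\bar r\in S,\ c>r& c=r\in S& \bar r\in S,\ c\le r\\ \hline
 P&\kappa\Psi&\Psi&0\\
 Q&a\Psi&(a-1)\Phi(\bar r)&a\Phi(r)+\kappa\Phi(\bar r)
\end{array}
\]
In the first two columns, both inputs are blocked unless $c$ exceeds every
element of $H$. In the last column $\bar c$ is always blocked.

The pair $\Psi$ has $\delta=(b+\kappa)\delta_0$ and
$\alpha-\delta=(1+\kappa)(\alpha_0-\delta_0)$, so it is of the first kind. This
settles the first column. In the other two columns, $P+Q$ has
$\alpha-\delta=(a+\kappa)(\alpha_0-\delta_0)$, and its $\delta$ is
$(a+b+\kappa-1)\delta_0$ or $(ab+\kappa)\delta_0$. So it is of the second kind.
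\end{proof}

\begin{lemma}\label{L:D}
Theorem~\ref{T:commute} holds in type D.
\end{lemma}

\begin{proof}
Let $\sigma$ be the semilinear involution that inverts $Y_1$ and changes the
sign of $c_1$. The rule for the middle columns makes $M$ commute with $\sigma$.
Lemma~\ref{L:bulk} shows that $M$ commutes with $s_i$ for $i\ge2$. Since
$s_{\hat1}=\sigma s_1\sigma$, only $s_1$ remains.

Let $M^\circ$ be the operator whose passages always visit $\bar1$ before $1$. It
commutes with $s_1$ by Lemma~\ref{L:bulk}, so we need only treat $M-M^\circ$.
Write $\top=\infty$ and $\bot=\binf$, and put
\[
 a=q_{\bar1},\quad b=q_1,\quad a'=q_{\bar2},\quad b'=q_2,\quad
 \theta=ab=a'b'=Z^2.
\]
For a carrier $\{t\}$, an input is not blocked exactly when it is less than $t$
or equals $\top$.

First consider the two middle steps, with incoming carrier $\{t\}$. Write
$(t';d)$ for the result with outgoing carrier $\{t'\}$ and letter $d$ in column
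$1$. If $c_1=c$ is finite, then either order of the two steps gives
\[
 [\,|c|<t\,]\,\bigl((t;c)+(c;t)+(\bar c;\bar t)+(\bar t;\bar c)\bigr).
\]
If $c_1=\bot$, the two routes coincide. So $M-M^\circ$ vanishes unless
$c_1=\top$. In that case the middle steps give
\[
\begin{array}{c|c|c}
 t& M^\circ& M-M^\circ\\ \hline
 \top&(b-1)(\top;\top)&(b-1)(\bot;\bot)\\
 \text{finite}&(t;\top)+b(\top;t)&(\bot;\bar t)+b(\bar t;\bot)\\
 \bot&0&(\theta-b)(\top;\bot)
\end{array}
\]

Now add the steps in columns $\bar2$ and $2$. Let $\{t\}$ be the carrier
entering column $\bar2$, and write results as $(t';d_1,d_2)$. We
apply~\eqref{E:crit} with the parameters $(b,b')$ and $\kappa=0$.

Suppose that $c_2\ne\top$. Then $(\top,c_2)$ is a descent and $P=0$, so $Q$ must
be of the second kind. If $t\ne\bot$, the step in column $\bar2$ neither carries
nor outputs $\bot$. So the input in column $2$ is not $\top$, and it is blocked
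by the carrier $\{\bot\}$. Only the middle entry of the table's last column that
has the factor $b$ survives. Every result then has weight $b$ and $d_1=\bot$, so
$Q$ is an integer multiple of $(b,0)$. If $t=\bot$, then $c_2=\bot$ and the
total is
\[
 b(\theta-1)\,(\top;\bot,\bot)\ +\ b\bigl(a+a'-1-aa'/\theta\bigr)(\bot;\bot,\top)\,.
\]
Each coefficient is $b$ times an invariant, as required.

Suppose that $c_2=\top$. We need pairs of the first kind. For $t=\bot$ the
result is zero. For $t=\top$ it is
\[
 (bb'-b-b'+\theta)\,(\top;\bot,\bot)\ +\ (\theta-1)\,(\bot;\bot,\top)\,.
\]
For finite $t$ it is
\[
 (\bot;\bar t,\top)\ +\ \theta\,(\bar t;\bot,\top)\ +\
 (bb'-b+\theta)\,(\top;\bot,\bar t)\ +\ b'\,(\top;\bar t,\bot)\,.
\]
The last two terms form the pair $(bb'-b+\theta,\,b')$, which is of the first
kind. Every other term has an invariant coefficient and $d_1\le d_2$.
\end{proof}

\section{Removing a single variable}\label{S:subst}

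\begin{proof}[Proof of Theorem~\ref{T:subst}]
Let $\Delta_\bc$ be the left side minus the right side. By
Proposition~\ref{P:facts}(a) and Theorem~\ref{T:commute},
\begin{equation}\label{E:Delta}
 s\Delta_\bc\ =\ \begin{cases}\rho\Delta_\bc+(\rho-1)\Delta_{s\bc}
 &\text{if $s$ is a descent of $\bc$,}\\ \Delta_\bc&\text{otherwise.}\end{cases}
\end{equation}

\emph{Type A.} Consider the words whose finite letters lie in columns
$1,\dotsc,N$. Each is obtained from $\bc=(\infty,\dotsc,\infty,i_r,\dotsc,i_1)$
by successively undoing descents. By~\eqref{E:Delta} it suffices to treat this
one word.

Let $v$ be the column of $k$. The first $v-1$ inputs are held, and they give the
weight $\prod_{j<v}(q_j-1)$. The inputs after column $v$ are less than $k$, so a
letter $\ge k$ that is output from column $v$ onward is never recovered. Hence
the step in column $v$ outputs $\infty$, and each later step outputs its input.
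These steps have weight $1$. Thus there is exactly one $k$-passage, and it
replaces $k$ by $\infty$. Proposition~\ref{P:facts}(d) gives $\Delta_\bc=0$.

\emph{The other types at $z=0$.} By Proposition~\ref{P:facts}(b), only passages
with $\operatorname{neg}(\bc')=0$ contribute. We claim that these exist only if
$\operatorname{neg}(\bc)=0$, and that they are then the passages of type A, with
the same weights.

In types B and C, equation~\eqref{E:neg} shows that $\bc$, $S^-$, and $S^+$ have
only positive letters. All inputs before the turn are negative, so the number of
negative letters in the carrier cannot decrease there. Hence none is picked up.
These steps and the turn therefore change nothing and have weight $1$.

In type D, equation~\eqref{E:neg} shows that $c_1>0$, that
$\operatorname{neg}(\bc)=0$, and that the carrier between the middle steps is
positive. The step in column $\bar1$ outputs the negative letter
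$\overline{c'_1}$, so it changes nothing and has weight $1$. The steps in
columns $2,\dotsc,N$ begin and end with a positive carrier, so they preserve the
number of negative letters in those columns. That number is therefore zero.
But the first of the steps in columns $\bar N,\dotsc,\bar2$ to pick up its input
would write $\binf$ in one of those columns. So these steps also change nothing.

Conversely, every passage of type A extends uniquely by such trivial moves. This
proves the claim, and the result in type A gives $\Delta_\bc|_{z=0}=0$.

\emph{The other types in general.} We induct on the length of the element
encoded by $\bc$. By~\eqref{E:Delta} and the induction hypothesis,
$s\Delta_\bc$ is $\Delta_\bc$ or $\rho\Delta_\bc$ for every $s$. Suppose that
$\Delta_\bc\neq0$, and let $f$ be its homogeneous component of lowest degree in
$x,y,z$. Each $\rho$ has constant term $1$, so $f$ is invariant under the linear
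part of every $s$.

Thus $f$ is symmetric in $y_1,y_2,\dotsc$. As it involves only finitely many of
them, it involves none. Invariance under $s_0$ or $s_{\hat1}$ now says that
$f(x;z)$ equals $f(x;y_1,z)$ or $f(x;y_1,y_2,z)$. So $f$ does not depend on $z$
either. But $f|_{z=0}=0$, a contradiction.
\end{proof}

\section{A Pieri-type formula}\label{S:Pieri}

Let $G$ be $GL_n$, $SO_{2n+1}$, or $Sp_{2n}$, with Weyl group $W_n$ and longest
element $\omega_0$. Identify the $Y_j$ with characters of the maximal torus $T$
so that the elements $\rho$ are the simple roots. For $w\in W_n$, let
$X_w=\overline{B^-wB/B}$ and
\[
 \xi_w\ :=\ (-1)^{\ell(w)}[\mathcal O_{X_w}]\ \in\ K_T(G/B)\,.
\]
Let $L_j$ be the class of the homogeneous line bundle whose fiber at the fixed
point $v$ is $Y_{v(j)}$. Then $L_{k+1}+\dotsb+L_n$ is the class of the
tautological subbundle $E_{n-k}$ of rank $n-k$.

The group $W_n$ acts on the left on $K_T(G/B)$ by semilinear ring automorphisms
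that fix the classes of homogeneous bundles. On the basis $\xi_w$ this action is
given by~\eqref{E:action}, when $w$ is identified with the word
$(w^{-1}(1),\dotsc,w^{-1}(n))$; see~\cite{MNS}. In this section the letters are
$1,\dotsc,n$ and, in types B and C, their negatives. We take $N=n$ and keep $Z$
as an indeterminate.

\begin{thm}\label{T:Pieri}
Let $0\le k<n$, with $k\ge1$ in type A. For $w\in W_n$,
\[
 \prod_{j>k}(ZL_j-1)\cdot\xi_w\ =\ \sum_{p\colon w^{-1}\to u^{-1}}\wt(p)\,\xi_u\,,
\]
the sum over all passages whose carrier begins and ends as $\{k+1,\dotsc,n\}$.
\end{thm}

Taking coefficients of powers of $Z$ gives the products of $\xi_w$ with the
classes $[\wedge^rE_{n-k}]$. Each weight is a polynomial with nonnegative
coefficients in the $q_v-1$, so the formula is cancellation-free in these
quantities. In type A it is known~\cite{FGLX,NNS,Sa2}.

\begin{proof}
Both sides define linear operators that commute with the simple reflections, the
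right side by Theorem~\ref{T:commute}. As in~\eqref{E:Delta}, it suffices to
compare them at $w=\omega_0$. Since $X_{\omega_0}$ is a point, the left side is
$\prod_{j>k}(ZY_{\omega_0(j)}-1)\,\xi_{\omega_0}$.

In each type the first $n$ inputs are $n,n-1,\dotsc,1$. The letter $j>k$ is held
in column $\omega_0(j)$, and these steps give the required product. In types B
and C the first $n$ outputs are positive, so all inputs after the turn are
negative. Thus no later input exceeds $k$. A letter $j>k$ that left the carrier,
in a step or by a change of sign, could never return. So every remaining move
changes nothing, and has weight $1$.
\end{proof}

\end{document}
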